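\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
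\newcommand{\Aff}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Hd}{\Hilb_d(\Aff^3)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Explicit nonsmoothable algebras and commuting triples]
{Explicit nonsmoothable algebras in three variables and commuting triples of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit finite subschemes of affine three-space that are not limits of
reduced ones. We obtain examples over $\QQ$ in every degree $d\geq 78$, which is
the whole range in which nonsmoothable schemes are known to exist, and analogous
examples in every characteristic. We also give a triple of commuting integer
$29\times 29$ matrices that is not a limit of simultaneously diagonalizable
triples. These examples have very large coefficients, given by a closed formula.
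In higher degrees, roots of unity or square roots of primes suffice, and so do
random coefficients $0$ and $1$ over any field. The proofs combine the classical
large families with a method from algebraic complexity theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hilbert scheme $\Hilb_d(\Aff^n)$ parameterizes quotients of degree $d$ of a
polynomial ring in $n$ variables. The closure of the locus of $d$ distinct points
is its \emph{smoothable component}, and an algebra is \emph{smoothable} if it lies
on this component. Deciding smoothability is a basic problem of deformation theory
and of the geometry of tensors. For $n\leq 2$ every algebra is smoothable. For
$n\geq 4$ there are explicit nonsmoothable algebras of degree eight, which are
recognized by their small tangent space or by rank conditions
\cite{IE, CEVV, EV}.

The case $n=3$ is different. Iarrobino~\cite{Iar72} proved in 1972 that $\Hd$ is
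reducible for large $d$, and in~\cite[Example~4.3]{Iar84} he obtained the bound
$d\geq 78$, which is still the best one. He found a family whose dimension exceeds
that of the smoothable component, and further families of this kind appear
in~\cite{GGGL, Siv}. Such an argument applies to a general member of the family,
for example one with algebraically independent coefficients. It says nothing about
any given member defined over $\overline{\QQ}$. A recent account of the
subject~\cite[Introduction]{Siv} records that no specific algebra in three
variables has been proved to be nonsmoothable. In this article we provide such
algebras.

Let $\kk$ be an algebraically closed field, let $S=\kk[x,y,z]$ and
$\mm=(x,y,z)$. Put
\[
    M=10^{2000},\qquad \gamma_j=2^{M^j}\quad\mbox{for } j=1,2,\ldots
\]
Consider the monomials
\[
    (v_1,\ldots,v_7)=(x^5yz,\ xy^5z,\ xyz^5,\ x^3y^3z,\ x^3yz^3,\ y^3z^3,\ x^2y^2z^2).
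\]
There are $11$ monomials $u_1,\ldots,u_{11}$ of degree six and $31$ monomials
$u_{12},\ldots,u_{42}$ of degree seven that divide none of the $v_i$. We list each
group lexicographically. For $t\in\kk^{232}$ we define, in the notation of
Macaulay's inverse systems (see \S\ref{ssec:apolarity}),
\begin{equation}\label{eq:dualGenerators}
    F_i=v_i^*+\sum_{j=1}^{42}t_{42(i-1)+j}\,u_j^*\quad (1\leq i\leq 5),\qquad
    F_i=v_i^*+\sum_{j=1}^{11}t_{210+11(i-6)+j}\,u_j^*\quad (i=6,7),
\end{equation}
and we let $I(t)=\mm^6\cap\Ann(F_1,\ldots,F_7)$.

\begin{maintheorem}\label{thm:78}
If $\kk$ has characteristic zero, let $t_j=\gamma_j$. If $\kk$ has characteristic
$p>0$, let $t_j=\theta^{M^{j-1}}$, where $\theta\in\kk$ is any element of degree
at least $M^{232}$ over $\mathbb{F}_p$. Then $S/I(t)$ is a nonsmoothable local
algebra of degree $78$, with Hilbert function $(1,3,6,10,15,21,17,5)$. Adding
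reduced points gives a nonsmoothable subscheme of $\Aff^3$ of any degree
$d\geq 78$.
\end{maintheorem}

The same problem arises in linear algebra. Let $C_3(\MM_d)$ be the variety of
commuting triples of complex $d\times d$ matrices. Its \emph{principal component}
is the closure of the locus of simultaneously diagonalizable triples. The variety
is reducible for $d\geq 29$, see \cite{Gur, HO} and \cite[p.~238]{NS}. The proofs
are again parameter counts, and we know of no explicit triple outside the
principal component in the literature.

Given $t\in\CC^{288}$, fill four $8\times 8$ matrices $A_2,A_3,G_2,G_3$, a
$2\times 8$ matrix $K$ and an $8\times 2$ matrix $L$ with $t_1,\ldots,t_{288}$, in
this order and row by row. Define $5\times 8$ matrices $B_2,B_3$ and $8\times 5$
matrices $C_2,C_3$ by
\begin{equation}\label{eq:blocks}
    \begin{bmatrix}B_3\\ B_2\end{bmatrix}=\begin{bmatrix}I_8\\ K\end{bmatrix},
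    \qquad
    \begin{bmatrix}C_2 & -C_3\end{bmatrix}
    =\begin{bmatrix}A_3A_2-A_2A_3-LK & \ L\end{bmatrix}.
\end{equation}
Let $\xx(t)=(x_1,x_2,x_3)$ be the following triple, with blocks of sizes
$8,8,5,8$:
\[
    x_1=\begin{bmatrix}0&I_8&0&0\\0&0&0&I_8\\0&0&0&0\\0&0&0&0\end{bmatrix},\qquad
    x_i=\begin{bmatrix}0&A_i&C_i&G_i\\0&0&0&A_i\\0&0&0&B_i\\0&0&0&0\end{bmatrix}
    \quad\mbox{for } i=2,3.
\]

\begin{maintheorem}\label{thm:29}
The three integer $29\times 29$ matrices $\xx(\gamma_1,\ldots,\gamma_{288})$
commute, and this triple does not lie on the principal component of
$C_3(\MM_{29})$.
\end{maintheorem}

The integers $\gamma_j$ have short formulas, but they are far too large to be
written out. They can be avoided by increasing the degree. Let
$N=\binom{s+2}{2}$ and $0<b<N$, and list the monomials of degree $s$
lexicographically as $\mu_1,\ldots,\mu_{N-b},\nu_1,\ldots,\nu_b$. An
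$(N-b)\times b$ matrix $a$ defines the \emph{very compressed} ideal
\[
    I_s(a)=\mm^{s+1}+\Big(\mu_i-\sum_{j=1}^b a_{ij}\nu_j\ \Big|\ i=1,\ldots,N-b\Big)
\]
of colength $d=\binom{s+2}{3}+b$.

\begin{maintheorem}\label{thm:small}
Let $b=\lfloor N/2\rfloor$.
\begin{enumerate}
    \item\label{it:roots} Let $\kk=\CC$ and $s=20$, so that $d=1655$. Suppose
        that the entries of $a$ are the numbers $\exp(2\pi\sqrt{-1}/p)$ for
        distinct primes $p>2000$. Then $S/I_s(a)$ is nonsmoothable.
    \item\label{it:sqrt} Let $\kk=\CC$ and $s\geq 300$. Suppose that the entries
        of $a$ are the square roots of distinct primes. Then $S/I_s(a)$ is
        nonsmoothable.
    \item\label{it:random} Let $\kk$ be arbitrary and $s\geq 300$. Among the
        matrices $a$ with entries in $\{0,1\}$, the proportion for which
        $S/I_s(a)$ is smoothable is at most $2^{-0.9d}$.
\end{enumerate}
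\end{maintheorem}

Part~\eqref{it:random} applies to ideals defined over $\mathbb{F}_2$. Here a
comparison of dimensions alone gives no information, because a proper subvariety
may contain all rational points. We also construct a specific nonsmoothable ideal
whose generators have small integer coefficients. Its colength is enormous.
Table~\ref{tab:examples} lists the ideals that we obtain in characteristic zero.

\begin{table}[h!]
\centering
\begin{tabular}{l l l l}
    degree & coefficients & type & reference\\ \midrule
    $78$ & the integers $\gamma_j$ & local & Theorem~\ref{thm:78}\\
    $96$ & the integers $\gamma_j$ & graded & Example~\ref{ex:96}\\
    $1655$ & roots of unity & graded & Theorem~\ref{thm:small}\eqref{it:roots}\\
    $4567825$ & $\sqrt2,\sqrt3,\sqrt5,\ldots$ & graded
        & Theorem~\ref{thm:small}\eqref{it:sqrt}\\
    $96M^{288}$ & integers between $-70$ and $70$ & not local
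        & Example~\ref{ex:nonlocal}
\end{tabular}
\smallskip
\caption{Explicit nonsmoothable quotients of $\CC[x,y,z]$}\label{tab:examples}
\end{table}

Let us discuss the method. The usual certificates of nonsmoothability are
infinitesimal, and for $n=3$ they are hindered by large tangent
spaces~\cite[Introduction]{Siv}. We work globally instead. On the locus of reduced
schemes, the standard coordinates of $\Hd$ are ratios of determinants with integer
coefficients. By the pigeonhole principle, any sufficiently large set of these
coordinates satisfies a relation of bounded degree and height. We never compute
the relation. We choose a point of a large family that satisfies no nontrivial
relation within these bounds.

This idea comes from complexity theory. Strassen~\cite{Str} used it to exhibit
polynomials with doubly exponential coefficients that are hard to evaluate.
Variants with algebraic numbers of high degree are due to Heintz and
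Sieveking~\cite{HS} and to Shoup and Smolensky~\cite{SS}, and Lokam~\cite{Lok}
applied square roots of primes and roots of unity to matrix rigidity. See
also~\cite[Chapter~9]{BCS}. The families that we use are those of
Iarrobino~\cite{Iar72, Iar84} and of Guralnick and
Holbrook--Omladi\v{c}~\cite{Gur, HO}. What we add is the application of the method
to these families, with the coordinates and estimates that it requires.

The method has limits. It cannot lower the bounds $78$ and $29$, since it needs a
family of large dimension. Moreover, each of our rational examples has either huge
coefficients or a huge degree. We do not know how to certify a particular ideal of
moderate degree with small rational coefficients, although a random one is
nonsmoothable with overwhelming probability, see Example~\ref{ex:fourDigits}. For
other open questions on $\Hd$ we refer to~\cite{Jel}.

The article is organized as follows. Section~\ref{sec:prelims} recalls
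smoothability, the charts of the Hilbert scheme and apolarity. In
Section~\ref{sec:structural} we produce the relations and the points that avoid
them. In Section~\ref{sec:examples} we apply this to three families and prove the
main theorems.

\section{Notation}

\begin{center}
\begin{tabular}{@{}l l l@{}}
    Symbol && Explanation\\ \midrule
    $\kk$, $\kk_0$ && an algebraically closed field and its prime field\\
    $d$ && degree of an algebra, that is, its dimension over $\kk$\\
    $U_{\BB}$ && chart of $\Hd$ given by a set $\BB$ of $d$ monomials\\
    $c_{u,v}$ && coordinate functions on $U_{\BB}$\\
    $\norm{f}$ && sum of absolute values of the coefficients of an integer polynomial $f$\\
    $\beta$, $M$, $\gamma_j$ && the constants $10^{1800}$, $10^{2000}$, $2^{M^j}$
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelims}

\subsection{Smoothability}

A finite subscheme of $\Aff^3$ is smoothable if it lies in the closure of the
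locus of reduced subschemes in the Hilbert scheme. We use the following standard
fact.

\begin{theorem}[{\cite[Theorem~1.1]{BJ}}]\label{thm:local}
Smoothability of a finite subscheme of $\Aff^3$ depends only on its isomorphism
class. A finite subscheme is smoothable if and only if all of its connected
components are.
\end{theorem}

The next lemma saves three parameters, which is needed in degree $78$.

\begin{lemma}\label{lem:origin}
A smoothable scheme $Z\subset\Aff^3$ that contains the origin lies in the closure
of the locus of reduced schemes that contain the origin.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}$ be the universal family over the smoothable component. Its
points are pairs $(Z',p)$ with $p\in Z'$. The projection $(Z',p)\mapsto Z'$ is
finite and flat, hence open. Therefore the pairs with $Z'$ reduced are dense in
$\mathcal{Z}$. The morphism $\mathcal{Z}\to\Hd$ that sends $(Z',p)$ to the
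translate $Z'-p$ maps these pairs to reduced schemes containing the origin, and it
maps $(Z,0)$ to $Z$.
\end{proof}

\subsection{Charts and determinants}

Let $\BB$ be a set of $d$ monomials. The ideals $I$ such that $\BB$ is a basis of
$S/I$ form an open subset $U_{\BB}\subset\Hd$, see~\cite[Chapter~18]{MS}. For a
monomial $u$, the congruence
\[
    u\equiv\sum_{v\in\BB}c_{u,v}(I)\,v \pmod I
\]
defines regular functions $c_{u,v}$ on $U_{\BB}$.

For points $p_1,\ldots,p_d\in\Aff^3$ let $\Delta=\det(v(p_i))_{i,\,v\in\BB}$. Let
$\Delta_{u,v}$ be the same determinant with the column of $v$ replaced by
$(u(p_i))_i$. These are integer polynomials in the $3d$ coordinates of the points.
Their norms are at most $d!$. If $u$ and all elements of $\BB$ have degree at most
$s$, then their degrees are at most $sd$. If $I\in U_{\BB}$ is the ideal of
distinct points $p_1,\ldots,p_d$, then $\Delta\neq0$ at these points and Cramer's
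rule gives
\begin{equation}\label{eq:cramer}
    c_{u,v}(I)=\Delta_{u,v}/\Delta.
\end{equation}

\begin{example}\label{ex:chart}
Let $\BB$ consist of $\nu_1,\ldots,\nu_b$ and all monomials of degree less than
$s$. Then $I_s(a)\in U_{\BB}$ and $c_{\mu_i,\nu_j}(I_s(a))=a_{ij}$.
\end{example}

\subsection{Apolarity}\label{ssec:apolarity}

For a monomial $u$ let $u^*\colon S\to\kk$ be the functional that extracts the
coefficient of $u$, and let $S^*$ be the span of these functionals. It is an
$S$-module under contraction, $(f\circ F)(g)=F(fg)$. For example, $x\circ u^*$
equals $(u/x)^*$ if $x$ divides $u$, and is zero otherwise. If $W\subset S^*$ is a
finite dimensional submodule, then its annihilator $\Ann(W)$ is the common kernel
of the functionals in $W$, so $W$ is the dual vector space of $S/\Ann(W)$. For
instance, $\mm^6$ is the annihilator of the span $S^*_{\leq5}$ of all $u^*$ with
$\deg u\leq 5$. See~\cite{IK} for details.

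\section{Structural results on the smoothable component}\label{sec:structural}

For a polynomial $P(T_1,\ldots,T_m)$ of degree at most $E$ we write
\[
    P^{[E]}(T_0,\ldots,T_m)=T_0^E\,P(T_1/T_0,\ldots,T_m/T_0)
\]
for its homogenization in degree $E$. We will use the inequalities
$\norm{fg}\leq\norm{f}\norm{g}$ and $\binom{n}{r}\leq(\mathrm{e}n/r)^r$.

\subsection{Counting functions}

Fix a set $\BB$ of $d$ monomials and functions $c_1,\ldots,c_m$ of the form
$c_{u,v}$. Suppose that the monomials $u$ and the elements of $\BB$ have degree at
most $s$. Let $X\subset\kk^m$ be the set of values of $(c_1,\ldots,c_m)$ at the
smoothable points of $U_{\BB}$. The bound below does not depend on $m$.

\begin{proposition}\label{prop:count}
Suppose that $sE\geq 30$. The polynomials that vanish on $X$ form a subspace of
codimension at most $(sE)^{3d}$ in $\kk_0[T_1,\ldots,T_m]_{\leq E}$. The same
holds with $\kk$ in place of $\kk_0$.
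\end{proposition}

\begin{proof}
Write $c_j=\Delta_j/\Delta$ as in~\eqref{eq:cramer} and consider the linear map
\[
    P\mapsto P^{[E]}(\Delta,\Delta_1,\ldots,\Delta_m).
\]
Its values are polynomials of degree at most $sdE$ in $3d$ variables. Hence its
rank is at most
\[
    \binom{sdE+3d}{3d}\leq\Big(\mathrm{e}\Big(\frac{sE}{3}+1\Big)\Big)^{3d}
    \leq(sE)^{3d}.
\]
If $P$ is in the kernel, then the regular function $P(c_1,\ldots,c_m)$ vanishes at
all reduced schemes in $U_{\BB}$. As $U_{\BB}$ is open, these are dense among the
smoothable schemes in $U_{\BB}$. So $P$ vanishes on $X$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $r\geq2$ be an integer, suppose that $sm\geq30$, and put $R=(sm(r-1))^{3d}$.
\begin{enumerate}
    \item\label{it:independent} Let $a\in\kk^m$ be such that the $r^m$ products
        $a_1^{e_1}\cdots a_m^{e_m}$ with $0\leq e_j<r$ are linearly independent
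        over $\kk_0$. If $r^m>R$, then $a\notin X$.
    \item\label{it:grid} For every set $\Sigma\subset\kk$ with $r$ elements we
        have $|X\cap\Sigma^m|\leq R$.
\end{enumerate}
\end{corollary}

\begin{proof}
The polynomials of degree less than $r$ in each variable form a space of dimension
$r^m$, and their total degrees are at most $E=m(r-1)$. If $r^m>R$, then by
Proposition~\ref{prop:count} some nonzero polynomial over $\kk_0$ in this space
vanishes on $X$. It does not vanish at $a$, which proves~\eqref{it:independent}.
By Lagrange interpolation, every $\kk$-valued function on $X\cap\Sigma^m$ is the
restriction of a polynomial over $\kk$ in this space. The restrictions form a
space of dimension at most $R$, which proves~\eqref{it:grid}.
\end{proof}

\subsection{Relations of bounded height}

To obtain rational examples we need to bound the coefficients as well. We state
the result for arbitrary polynomials, so that it also applies to matrices. Recall
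that $\beta=10^{1800}$.

\begin{proposition}\label{prop:relation}
Let $100\leq D<1000$ and $\delta\geq1$ satisfy $(3\delta)^D\leq\beta/2$, and put
$E=(D+1)\beta$. Let $f_0,\ldots,f_{D+1}$ be integer polynomials in $D$ variables,
of degree at most $\delta$ and norm at most $2^{1000}$. Then there is a nonzero
$P\in\kk_0[T_1,\ldots,T_{D+1}]$, of degree less than $\beta$ in each variable,
such that
\[
    P^{[E]}(f_0,\ldots,f_{D+1})=0\quad\mbox{over }\kk_0.
\]
If $\kk_0=\QQ$, then $P$ can be chosen with integer coefficients and
$\norm{P}\leq 2^{10^{1807}}$.
\end{proposition}

\begin{proof}
The polynomial $P$ has $n=\beta^{D+1}$ unknown coefficients. The polynomial
$P^{[E]}(f_0,\ldots,f_{D+1})$ depends linearly on them, and its number of
coefficients is at most
\[
    R=\binom{\delta E+D}{D}\leq\big(\mathrm{e}(1+1.01\,\delta\beta)\big)^D
    \leq(3\delta\beta)^D\leq n/2.
\]
This proves the first claim.

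For the second claim we use the argument of Siegel's lemma. Put
$H=2n\cdot2^{1000E}$. There are $(H+1)^n$ polynomials $P$ with coefficients in
$\{0,1,\ldots,H\}$. For each of them,
\[
    \norm{P^{[E]}(f_0,\ldots,f_{D+1})}\leq nH\cdot 2^{1000E}=H^2/2.
\]
So the number of possible results is at most $(H^2+1)^R<(H+1)^{2R}\leq(H+1)^n$.
Two different polynomials therefore give the same result. Their difference is a
nonzero relation of norm at most $nH=2n^2\cdot2^{1000E}$. Finally,
$E\leq10^{1803}$ and $\log_2n\leq 6\cdot10^6$, so $nH\leq2^{10^{1807}}$.
\end{proof}

\begin{corollary}\label{cor:equation}
Let $78\leq d\leq96$. Fix a set $\BB$ of $d$ monomials and functions
$c_1,\ldots,c_{3d-2}$ of the form $c_{u,v}$, where the monomials $u$ and the
elements of $\BB$ have degree at most $7$. Then there is a nonzero polynomial $P$
over $\kk_0$, of degree less than $M$ in each variable, such that
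$P(c_1,\ldots,c_{3d-2})$ vanishes at every smoothable scheme in $U_{\BB}$ that
contains the origin. If $\kk_0=\QQ$, then $P$ can be chosen with integer
coefficients and $\norm{P}<2^M$.
\end{corollary}

\begin{proof}
Write $c_j=\Delta_j/\Delta$. Let $f_0,f_1,\ldots,f_{3d-2}$ be obtained from
$\Delta,\Delta_1,\ldots,\Delta_{3d-2}$ by setting $p_1=0$. They are polynomials in
$D=3d-3$ variables, of degree at most $\delta=672$ and norm at most
$96!<2^{1000}$. We have $231\leq D\leq285$ and $(3\delta)^D<10^{4\cdot285}$, so
Proposition~\ref{prop:relation} yields a polynomial $P$ with the stated bounds.
By~\eqref{eq:cramer}, the function $P(c_1,\ldots,c_{3d-2})$ vanishes at the
reduced schemes in $U_{\BB}$ that contain the origin. Since $U_{\BB}$ is open, the
claim follows from Lemma~\ref{lem:origin}.
\end{proof}

\subsection{Points that avoid the relations}

The following is Kronecker's substitution.

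\begin{lemma}\label{lem:kronecker}
Let $Q(T_1,\ldots,T_m)$ be a nonzero polynomial of degree less than $M$ in each
variable.
\begin{enumerate}
    \item\label{it:univariate} The polynomial $q(T)=Q(T,T^M,\ldots,T^{M^{m-1}})$
        is nonzero and has degree less than $M^m$.
    \item\label{it:gamma} If $Q$ has integer coefficients and $\norm{Q}<2^M$, then
        $Q(\gamma_1,\ldots,\gamma_m)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $T_1^{e_1}\cdots T_m^{e_m}$ becomes $T^e$, where $e<M^m$ has digits
$e_1,\ldots,e_m$ in base $M$. So distinct monomials remain distinct, and $q$ has
the same nonzero coefficients as $Q$. This proves~\eqref{it:univariate}. Next,
$Q(\gamma_1,\ldots,\gamma_m)=q(2^M)$. A nonzero integer root of $q$ divides the
lowest nonzero coefficient of $q$. This coefficient has absolute value less than
$2^M$, which proves~\eqref{it:gamma}.
\end{proof}

\section{Results for specific families}\label{sec:examples}

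\subsection{Very compressed algebras}

In this subsection we use the chart of Example~\ref{ex:chart}. The $m=b(N-b)$
entries of $a$ are the values at $I_s(a)$ of $m$ functions $c_{u,v}$, and all
monomials involved have degree at most $s$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $s=20$. Then $N=231$, $b=115$, $m=13340$, $d=1655$ and $sm=266800$. We have
$m-3d=8375>5d$ and $2000^5>266800^3$. Therefore
\[
    2000^m>2000^{5d}\cdot2000^{3d}>(2000\,sm)^{3d}.
\]
Primitive roots of unity of distinct prime orders $p_1,\ldots,p_m$ generate a
field of degree $\prod(p_j-1)$ over $\QQ$. So their monomials with exponents
$0\leq e_j<p_j-1$ are linearly independent over $\QQ$. Part~\eqref{it:roots} now
follows from Corollary~\ref{cor:count}\eqref{it:independent} with $r=2000$.

Let $s\geq300$. We have $d=sN/3+b\leq N(2s+3)/6$ and $m\geq N(N-1)/4$. Since
$N-1=s(s+3)/2$, it follows that
\[
    \frac{m}{3d}\geq\frac{s(s+3)}{4(2s+3)}\geq\frac s8.
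\]
Also $sm\leq sN^2/4\leq(s+2)^5/16$. The function $s/8-5\log_2(s+2)+4$ is
increasing for $s\geq300$. At $s=300$ it exceeds $0.3$, because
$\log_2302<8.24$. Hence $\log_2(sm)\leq m/(3d)-0.3$, that is,
\[
    (sm)^{3d}\leq2^{m-0.9d}.
\]
The square roots of $m$ distinct primes generate a field of degree $2^m$ over
$\QQ$, so their $2^m$ squarefree products are linearly independent.
Parts~\eqref{it:sqrt} and~\eqref{it:random} follow from the two parts of
Corollary~\ref{cor:count} with $r=2$.
\end{proof}

\begin{example}\label{ex:fourDigits}
Let $\kk=\CC$, $s=20$ and $b=115$. Choose the entries of $a$ independently and
uniformly from $\{0,1,\ldots,9999\}$. We have $sm\cdot 9999<10^{9.5}$. By
Corollary~\ref{cor:count}\eqref{it:grid}, the resulting algebra of degree $1655$
is smoothable with probability less than
$10^{9.5\cdot4965-4\cdot13340}<10^{-6000}$.
\end{example}

\begin{example}[A graded algebra of degree $96$]\label{ex:96}
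Let $\kk=\CC$, $s=7$ and $b=12$, so that $N=36$, $d=96$ and $m=288$. Apply
Corollary~\ref{cor:equation} to the first $286$ entries of $a$, read row by row.
We obtain a nonzero polynomial $P$ such that $P(a)=0$ whenever $S/I_7(a)$ is
smoothable. By Lemma~\ref{lem:kronecker}\eqref{it:gamma}, the quotient of $S$ by
\[
    \mm^8+\Big(\mu_i-\sum_{j=1}^{12}\gamma_{12(i-1)+j}\,\nu_j\ \Big|\ i=1,\ldots,24\Big)
\]
is nonsmoothable. This degree is optimal for very compressed algebras, since those
of degree at most $95$ are smoothable~\cite{DJNT}.
\end{example}

\begin{example}[Small integer coefficients]\label{ex:nonlocal}
Keep the notation of Example~\ref{ex:96} and put $w=z^{M^{288}}-1$. Consider the
ideal
\[
    J=(x,y,w)^8+\Big(\mu_i(x,y,w)-\sum_{j=1}^{12}z^{M^{12(i-1)+j-1}}\nu_j(x,y,w)
    \ \Big|\ i=1,\ldots,24\Big)\subset S.
\]
Up to sign, the coefficients of its generators are binomial coefficients, the
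largest being $\binom84=70$. The scheme $\Spec(S/J)$ is supported at the $M^{288}$
points $(0,0,\zeta)$ with $w(\zeta)=0$. At each of them $x,y,w$ are local
coordinates, and multiplying a monomial of degree $7$ in these coordinates by
$z-\zeta$ gives zero modulo $(x,y,w)^8$. So the local ring of $S/J$ at this point
is isomorphic to $S/I_7(a)$, where $a$ has the entries
$\zeta,\zeta^M,\ldots,\zeta^{M^{287}}$. By
Lemma~\ref{lem:kronecker}\eqref{it:univariate}, the equation $P(a)=0$ holds for
fewer than $M^{288}$ values of $\zeta$. Thus some connected component is
nonsmoothable, and by Theorem~\ref{thm:local} so is $S/J$.
\end{example}

\subsection{An algebra of degree 78}

Let $\BB$ consist of all monomials of degree at most $5$, of $v_1,\ldots,v_7$, and
of the monomials $v_i/x$, $v_i/y$, $v_i/z$ for $i\leq5$. The latter are
\begin{gather*}
    x^4yz,\ x^5z,\ x^5y;\qquad y^5z,\ xy^4z,\ xy^5;\qquad yz^5,\ xz^5,\ xyz^4;\\
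    x^2y^3z,\ x^3y^2z,\ x^3y^3;\qquad x^2yz^3,\ x^3z^3,\ x^3yz^2.
\end{gather*}
They are distinct and differ from $v_6$ and $v_7$. Hence $|\BB|=56+7+15=78$, and
$u_1,\ldots,u_{42}$ are the monomials of degrees six and seven outside $\BB$. We
show that the parameters in~\eqref{eq:dualGenerators} are values of coordinate
functions on $U_{\BB}$.

\begin{lemma}\label{lem:chart78}
There is a polynomial $\Theta\in\ZZ[T_1,\ldots,T_{232}]$ with $\Theta(0)=\pm1$,
$\deg\Theta\leq78$ and $\norm{\Theta}\leq78!$, such that the following holds for
every $t\in\kk^{232}$ with $\Theta(t)\neq0$.
\begin{enumerate}
    \item The ideal $I(t)$ lies in $U_{\BB}$, and $S/I(t)$ is local with Hilbert
        function $(1,3,6,10,15,21,17,5)$.
    \item\label{it:coordinates} Order the functions $c_{u_j,v_i}$, where
        $j\leq42$ for $i\leq5$ and $j\leq11$ for $i=6,7$, first by $i$ and then
        by $j$. Their values at $I(t)$ are $t_1,\ldots,t_{232}$.
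\end{enumerate}
\end{lemma}

\begin{proof}
We have $I(t)=\Ann(W)$, where $W\subset S^*$ is generated by $S^*_{\leq5}$ and
$F_1,\ldots,F_7$. In particular $\mm^8\subset I(t)$. As a vector space, $W$ is
spanned by the $78$ functionals
\[
    u^*\ \ (\deg u\leq5),\qquad F_1,\ldots,F_7,\qquad
    x\circ F_i,\ y\circ F_i,\ z\circ F_i\ \ (i\leq5),
\]
because all further contractions lie in $S^*_{\leq5}$. Let $\Theta(t)$ be the
determinant of the matrix of their values on $\BB$. Each entry of this matrix is
$0$, $1$ or one of the $t_j$, which gives the bounds on the degree and the norm.
For $t=0$ the functionals are exactly the $v^*$ with $v\in\BB$, so
$\Theta(0)=\pm1$.

If $\Theta(t)\neq0$, then the functionals form a basis of $W$, and $\BB$ is a
basis of $S/I(t)$. The degree seven parts of $F_1,\ldots,F_5$ are linearly
independent, and the other $73$ basis elements have degree at most six. Since $W$
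contains $S^*_{\leq5}$, the Hilbert function is as claimed.

Finally, $F_i$ vanishes on $I(t)$, takes the value $1$ on $v_i$ and vanishes on
the other elements of $\BB$. Applying it to the congruence that defines the
functions $c_{u_j,v}$ gives $c_{u_j,v_i}(I(t))=F_i(u_j)$. This
proves~\eqref{it:coordinates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:78}]
We have $232=3\cdot78-2$. Let $P$ be the polynomial that
Corollary~\ref{cor:equation} gives for the functions in
Lemma~\ref{lem:chart78}\eqref{it:coordinates}. Both $P$ and $\Theta$ are nonzero
over $\kk_0$ and have degree less than $M$ in each variable.

Neither of them vanishes at the point $t$ from the theorem. In characteristic zero
this is Lemma~\ref{lem:kronecker}\eqref{it:gamma}. In characteristic $p$ it
follows from Lemma~\ref{lem:kronecker}\eqref{it:univariate}, since $\theta$ is not
a root of a nonzero polynomial over $\mathbb{F}_p$ of degree less than $M^{232}$.

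As $\Theta(t)\neq0$, the ideal $I(t)$ is a point of $U_{\BB}$ supported at the
origin, it has the stated Hilbert function, and our $232$ functions take the
values $t_1,\ldots,t_{232}$ on it. As $P(t)\neq0$, it is not smoothable. The claim
about $d>78$ follows from Theorem~\ref{thm:local}.
\end{proof}

\subsection{Commuting triples}

In this subsection $\kk=\CC$. The triple $\xx(t)$ commutes for every $t$. Indeed,
a product of two of its matrices can be nonzero only in the top right block. For
$x_1x_i$ and $x_ix_1$ this block is $A_i$. For $x_2x_3-x_3x_2$ it is
$A_2A_3-A_3A_2+C_2B_3-C_3B_2$, which is zero by~\eqref{eq:blocks}.

Let $\adj(g)$ be the adjugate of a matrix $g$. Consider the polynomial map
\[
    \Phi\colon\Aff^{288}\times\MM_{29}\to\MM_{29}^3,\qquad
    \Phi(t,g)=\big(g\,x_i\adj(g)\big)_{i=1,2,3},
    \quad\mbox{where }(x_1,x_2,x_3)=\xx(t).
\]
The entries of $\xx(t)$ have degree at most $2$ and norm at most $18$. So the
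components of $\Phi$ are integer polynomials of degree at most $31$ and norm at
most $29^2\cdot18\cdot28!<2^{1000}$. The next lemma is the classical parameter
count, which we repeat in our coordinates.

\begin{lemma}\label{lem:dimension}
The image of $\Phi$ has dimension at least $896$.
\end{lemma}

\begin{proof}
Taking $\det g=1$, we see that the image contains all conjugates of all $\xx(t)$.
The matrix $x_1$ has eight Jordan blocks of size three and five of size one. Its
conjugacy class therefore has dimension $29^2-(13^2+8^2+8^2)=544$.

For $h\in\GL_8$, conjugation by $\diag(h,h,I_5,h)$ fixes $x_1$ and replaces $B_i$
by $B_ih^{-1}$. It thus replaces the block $I_8$ in~\eqref{eq:blocks} by $h^{-1}$,
so the conjugated triple determines $h$ and then $t$. Hence the conjugates whose
first matrix is $x_1$ form a set of dimension at least $64+288=352$. The same
holds for every matrix conjugate to $x_1$, and $544+352=896$.
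\end{proof}

Next we parameterize diagonalizable triples. Let $g$ be a $29\times29$ matrix with
ones on the diagonal and variables elsewhere. Let $\Lambda_1,\Lambda_2,\Lambda_3$
be diagonal matrices with first entry zero and variables as the other diagonal
entries. There are $812+84=896$ variables, and we obtain a map
\[
    f\colon\Aff^{896}\to\MM_{29}^3,\qquad f=\big(g\Lambda_i\adj(g)\big)_{i=1,2,3}.
\]

\begin{lemma}\label{lem:nilpotent}
Every triple of nilpotent matrices on the principal component of $C_3(\MM_{29})$
lies in the closure of the image of $f$.
\end{lemma}

\begin{proof}
The simultaneously diagonalizable triples form a constructible set, so its Zariski
and Euclidean closures agree. Our triple is therefore the limit of a sequence of
triples $(gD_ig^{-1})_i$ with $D_i$ diagonal. The entries of $D_i$ tend to zero,
since the limit is nilpotent. Subtracting scalar matrices, we may assume that the
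first entry of each $D_i$ is zero. After a small perturbation, the diagonal
entries of $g$ are nonzero. Rescaling the columns of $g$ makes them equal to one
and does not change the triple. Then $(gD_ig^{-1})_i$ is the value of $f$ at $g$
and $\Lambda_i=D_i/\det g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:29}]
By Lemma~\ref{lem:dimension} there are $896$ matrix entries
$e_1,\ldots,e_{896}$ on $\MM_{29}^3$ such that the polynomials $e_j\circ\Phi$ are
algebraically independent. Let $\tau$ be the trace of the first matrix. The
polynomial $\tau\circ f=\det(g)\tr(\Lambda_1)$ is nonzero.

The polynomials $e_j\circ f$ and $\tau\circ f$ have degree at most $30$ and norm
at most $30!$. Moreover, $90^{896}<10^{1760}$. We apply
Proposition~\ref{prop:relation} to them, with $D=896$, $\delta=30$ and $f_0=1$. It
gives a nonzero integer polynomial $P$, of total degree at most $10^{1803}$ and
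norm at most $2^{10^{1807}}$, such that $P(e_1,\ldots,e_{896},\tau)$ vanishes on
the image of $f$. As $\tau\circ f\neq0$, we may divide $P$ by the largest possible
power of its last variable. Then $P_0=P(T_1,\ldots,T_{896},0)$ is nonzero. By
Lemma~\ref{lem:nilpotent}, the function $P_0(e_1,\ldots,e_{896})$ vanishes at
every nilpotent triple on the principal component.

Let $Q=P_0(e_1\circ\Phi,\ldots,e_{896}\circ\Phi)$. By algebraic independence, it
is a nonzero integer polynomial in $288+841$ variables. It satisfies
\[
    \deg Q\leq31\cdot10^{1803}<M,\qquad
    \log_2\norm{Q}\leq10^{1807}+1000\cdot10^{1803}<M.
\]
Let $t=(\gamma_1,\ldots,\gamma_{288})$ and let $g$ have the entries
$\gamma_{289},\ldots,\gamma_{1129}$. By
Lemma~\ref{lem:kronecker}\eqref{it:gamma} we have $Q(t,g)\neq0$ and
$\det g\neq0$. Hence the nilpotent triple
$\Phi(t,g)=\det(g)\cdot g\,\xx(t)\,g^{-1}$ is not on the principal component. This
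component is stable under scaling and conjugation, so it does not contain $\xx(t)$
either.
\end{proof}

We end with a triple that is larger but has simpler entries.

\begin{corollary}
Let $a$ be as in Theorem~\ref{thm:small}\eqref{it:roots}. In the basis of
Example~\ref{ex:chart}, multiplication by $x,y,z$ on $S/I_{20}(a)$ is given by
three commuting $1655\times1655$ matrices whose nonzero entries are roots of
unity. This triple does not lie on the principal component.
\end{corollary}

\begin{proof}
The entries are $0$, $1$ and the $a_{ij}$. A commuting triple with a cyclic vector
lies on the principal component if and only if the algebra that it generates is
smoothable, by the correspondence of components in~\cite[\S3.4]{JS}. So the claim
follows from Theorem~\ref{thm:small}\eqref{it:roots}.
\end{proof}

\small
\begin{thebibliography}{GGGL25}

\bibitem[BJ17]{BJ}
J.~Buczy\'nski and J.~Jelisiejew,
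\emph{Finite schemes and secant varieties over arbitrary characteristic},
Differential Geom. Appl. \textbf{55} (2017), 13--67.

\bibitem[BCS97]{BCS}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi,
\emph{Algebraic complexity theory}, Grundlehren Math. Wiss. 315, Springer, 1997.

\bibitem[CEVV09]{CEVV}
D.~Cartwright, D.~Erman, M.~Velasco, and B.~Viray,
\emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009),
763--795.

\bibitem[DJNT17]{DJNT}
T.~Douvropoulos, J.~Jelisiejew, B.~I.~U. N{\o}dland, and Z.~Teitler,
\emph{The Hilbert scheme of 11 points in $\mathbb{C}^3$ is irreducible},
in: Combinatorial algebraic geometry, Fields Inst. Commun. 80, 2017, 321--352.

\bibitem[EV10]{EV}
D.~Erman and M.~Velasco,
\emph{A syzygetic approach to the smoothability of zero-dimensional schemes},
Adv. Math. \textbf{224} (2010), 1143--1166.

\bibitem[GGGL25]{GGGL}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo, and P.~Lella,
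\emph{New components of Hilbert schemes of points and 2-step ideals},
arXiv:2507.02789.

\bibitem[Gur92]{Gur}
R.~M. Guralnick, \emph{A note on commuting pairs of matrices},
Linear Multilinear Algebra \textbf{31} (1992), 71--75.

\bibitem[HS80]{HS}
J.~Heintz and M.~Sieveking,
\emph{Lower bounds for polynomials with algebraic coefficients},
Theoret. Comput. Sci. \textbf{11} (1980), 321--330.

\bibitem[HO01]{HO}
J.~Holbrook and M.~Omladi\v{c}, \emph{Approximating commuting operators},
Linear Algebra Appl. \textbf{327} (2001), 131--149.

\bibitem[Iar72]{Iar72}
A.~Iarrobino,
\emph{Reducibility of the families of 0-dimensional schemes on a variety},
Invent. Math. \textbf{15} (1972), 72--77.

\bibitem[Iar84]{Iar84}
A.~Iarrobino,
\emph{Compressed algebras: Artin algebras having given socle degrees and maximal
length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem[IE78]{IE}
A.~Iarrobino and J.~Emsalem,
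\emph{Some zero-dimensional generic singularities; finite algebras having small
tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem[IK99]{IK}
A.~Iarrobino and V.~Kanev,
\emph{Power sums, Gorenstein algebras, and determinantal loci},
Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Jel23]{Jel}
J.~Jelisiejew,
\emph{Open problems in deformations of Artinian algebras, Hilbert schemes and
around}, arXiv:2307.08777.

\bibitem[J\v{S}22]{JS}
J.~Jelisiejew and K.~\v{S}ivic,
\emph{Components and singularities of Quot schemes and varieties of commuting
matrices}, J. Reine Angew. Math. \textbf{788} (2022), 129--187.

\bibitem[Lok06]{Lok}
S.~V. Lokam, \emph{Quadratic lower bounds on matrix rigidity},
in: Theory and applications of models of computation, Lecture Notes in Comput.
Sci. 3959, Springer, 2006, 295--307.

\bibitem[MS05]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra},
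Grad. Texts in Math. 227, Springer, 2005.

\bibitem[N\v{S}14]{NS}
N.~V. Ngo and K.~\v{S}ivic, \emph{On varieties of commuting nilpotent matrices},
Linear Algebra Appl. \textbf{452} (2014), 237--262.

\bibitem[SS97]{SS}
V.~Shoup and R.~Smolensky,
\emph{Lower bounds for polynomial evaluation and interpolation problems},
Comput. Complexity \textbf{6} (1996/97), 301--311.

\bibitem[\v{S}iv26]{Siv}
K.~\v{S}ivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\bibitem[Str74]{Str}
V.~Strassen,
\emph{Polynomials with rational coefficients which are hard to compute},
SIAM J. Comput. \textbf{3} (1974), 128--149.

\end{thebibliography}

\end{document}
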